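# Tight moment bounds of all orders derived from fluctuation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav and Kafri found the least variance of the entropy production that is compatible with a given mean under a time-symmetric protocol. We determine all restrictions of this kind, at every order and for arbitrary protocols. Given the forward and reverse moments below order $n$, the two moments of order $n$ obey tight lower bounds. A single distribution with $n$ atoms attains both, and every pair of strictly larger values occurs. At second order, this bounds the variance of each process separately. The bound reduces to that of Merhav and Kafri when the two means agree, and it grows quadratically with the forward mean when the reverse mean is fixed. We then obtain the best possible bounds on the probability of negative entropy production from any number of moments. Finally, we find the exact interval of free-energy differences allowed by $n$ moments of the forward and reverse work. The first interval is the second law, and the later ones converge to the true value at least geometrically under an exponential moment condition.

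## 1. Introduction

The entropy $\sigma$ produced in one run of a driven system is a random variable. Microscopic reversibility ties its distribution $p$ to the distribution $\tilde p$ observed under the time-reversed protocol, through the Crooks fluctuation theorem [1],

$$
\frac{p(\sigma)}{\tilde p(-\sigma)}=e^{\sigma}. \tag{1}
$$

One consequence is $\langle e^{-\sigma}\rangle=1$. This is Jarzynski's equality [2] when $\sigma=W-\Delta F$, with the work and the free-energy difference measured in units of $k_BT$. For a time-symmetric protocol, $\tilde p=p$ and eq. (1) becomes the Evans–Searles theorem [3].

Let $m,v$ be the mean and variance of $p$, and $\tilde m,\tilde v$ those of $\tilde p$. For $\tilde p=p$, Merhav and Kafri [4] proved the tight bound

$$
v\ge h^2(m)-m^2, \tag{2}
$$

where $h$ is the inverse of $x\tanh(x/2)$ on $x\ge0$. Their extremal two-atom distribution was later found to minimize the fluctuations of general currents [5]. Salazar showed that it also gives tight bounds, in terms of $m$, on the probability of negative entropy production [6, 7], the skewness [8] and the moment generating function [9].

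Less is known for asymmetric protocols. The relations of Potts and Samuelsson [10], Proesmans and Horowitz [11] and Francica [12] control a sum of forward and reverse fluctuations. Applied to $\sigma$, Francica's relation reads

$$
\tfrac12\left(v+m^2+\tilde v+\tilde m^2\right)\ge h^2\!\left(\tfrac{m+\tilde m}{2}\right). \tag{3}
$$

Timpanaro's relations [13] can be saturated and can isolate one of the processes, but they require nonpolynomial averages over the distribution of $\sigma$. To our knowledge, neither the least $v$ for given $m$ and $\tilde m$ nor the full set of attainable moments has been determined.

The purpose of this paper is to determine that set. We show that eq. (1) imposes exactly two inequalities at each order. The first pair is the second law, $m\ge0$ and $\tilde m\ge0$. The second pair is

$$
v\ge(a-m)(b+m),\qquad \tilde v\ge(b-\tilde m)(a+\tilde m), \tag{4}
$$

where, for $m,\tilde m>0$, the numbers $a,b$ are the unique positive solution of

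$$
m+b=\frac{(a+b)(1-e^{-b})}{1-e^{-a-b}},\qquad
\tilde m+a=\frac{(a+b)(1-e^{-a})}{1-e^{-a-b}}. \tag{5}
$$

Eq. (4) contains eq. (2), and it is strictly stronger than eq. (3) whenever $m\neq\tilde m$. The complete list of inequalities is necessary and sufficient, so no further restriction on these moments can follow from eq. (1).

We draw two consequences. The first is a set of optimal bounds on the probability that the entropy decreases. The second is an optimal two-sided refinement of the second law, which locates $\Delta F$ from measured moments of the work.

Our method comes from the classical Markov–Krein theory of Chebyshev systems [14, 15]. The index of a representation, generalized Gauss quadrature and the Chebyshev–Markov–Stieltjes inequalities all belong to that theory. Related tools have been applied to partition functions [16] and, without a fluctuation theorem, to stochastic efficiency [17]. We prove what we need, because $\sigma$ is unbounded and the form of the answer depends on the behavior at infinity.

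Sec. 2 derives the moment inequalities and their converse. Sec. 3 treats the probability of negative entropy production, and Sec. 4 the free energy. Sec. 5 concludes.

## 2. Lower bounds on the variance and on all higher moments

Distributions may have atoms, and eq. (1) is understood as an identity between measures. For a positive measure $\rho$ on the real line, define

$$
\mu_k(\rho)=\int\sigma^k\,d\rho,\qquad \tilde\mu_k(\rho)=\int(-\sigma)^ke^{-\sigma}\,d\rho .
$$

For $\rho=p$, these are the moments of $p$ and of $\tilde p$. A measure is the forward distribution of a pair obeying eq. (1) exactly when $\mu_0=\tilde\mu_0=1$. It is convenient not to impose this normalization yet. The reversal $d\tilde\rho(\sigma)=e^\sigma d\rho(-\sigma)$ interchanges $\mu_k$ and $\tilde\mu_k$ and preserves the number of atoms.

We begin by counting zeros, always with multiplicity. For $k,l\ge-1$, let

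$$
U_{k,l}=\{A(\sigma)+B(\sigma)e^{-\sigma}:\ \deg A\le k,\ \deg B\le l\},
$$

where $A$ and $B$ are polynomials and degree $-1$ means the zero polynomial. This space has dimension $k+l+2$. Write $D=d/d\sigma$. By Rolle's theorem, each of the operators $D$ and $D+1=e^{-\sigma}De^{\sigma}$ lowers the number of real zeros by at most one. If $A$ has exact degree $j\ge0$, then $D^j(D+1)^{l+1}$ maps $A+Be^{-\sigma}$ to a nonzero constant. The case $A=0$ is immediate, and so:

**(i)** *A nonzero member of $U_{k,l}$ has at most $k+l+1$ real zeros. Hence any $k+l+2$ interpolation conditions, on values or on values together with first derivatives, determine a unique member.*

Set $V_n=U_{n-1,n-1}$, and collect the moments below order $n$ in the vector

$$
c_n(\rho)=(\mu_0,\dots,\mu_{n-1};\tilde\mu_0,\dots,\tilde\mu_{n-1})\in\mathbb R^{2n}.
$$

We also regard such a vector $c$ as a linear functional on $V_n$, so that $c_n(\rho)(f)=\int f\,d\rho$. Let $C_n$ be the convex cone of the vectors $c_n(\rho)$, over all $\rho$ for which these integrals converge.

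To describe its closure for $n\ge2$, put $w(\sigma)=K+\sigma^{n-1}+(-\sigma)^{n-1}e^{-\sigma}$, with $K$ so large that $w>0$. For $f\in V_n$, the ratio $f/w$ extends continuously to $[-\infty,+\infty]$. Its value at $+\infty$ is the coefficient of $\sigma^{n-1}$ in $f$, and its value at $-\infty$ is the coefficient of $(-\sigma)^{n-1}e^{-\sigma}$.

If $c_n(\rho_j)\to c$, the measures $w\rho_j$ have bounded mass, so a subsequence converges weakly on this compact interval. Therefore

$$
c=c_n(\rho)+\alpha\,\mathbf u+\tilde\alpha\,\tilde{\mathbf u},\qquad \alpha,\tilde\alpha\ge0, \tag{6}
$$

where $\mathbf u$ and $\tilde{\mathbf u}$ are the unit vectors of the coordinates $\mu_{n-1}$ and $\tilde\mu_{n-1}$. Conversely, every vector of the form (6) lies in the closure, because $j^{1-n}c_n(\delta_j)\to\mathbf u$ and $j^{1-n}e^{-j}c_n(\delta_{-j})\to\tilde{\mathbf u}$ as $j\to\infty$.

Let $r\le\infty$ be the number of support points of $\rho$. The *index* of the representation (6) is $2r+\mathbf 1_{\alpha>0}+\mathbf 1_{\tilde\alpha>0}$. Put $k=n-1-\mathbf 1_{\alpha>0}$ and $l=n-1-\mathbf 1_{\tilde\alpha>0}$. Then $U_{k,l}$ is the subspace of $V_n$ annihilated by both $\alpha\mathbf u$ and $\tilde\alpha\tilde{\mathbf u}$.

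Suppose that the index is at most $2n-1$. Then $U_{k,l}$ contains a space $U_{k',l'}$ of dimension $2r+1$, and that space contains a nonzero $f$ with a double zero at each support point. By (i), $f$ has no further zeros, so we may take $f\ge0$. Since $c(f)=0$, the vector $c$ is not interior to $C_n$.

Suppose, conversely, that $c$ is not interior. A supporting hyperplane provides a nonzero $f\in V_n$ with $f\ge0$ and $c(f)=0$. Each of the three terms in eq. (6) is nonnegative on $f$, so each vanishes. Thus $f\in U_{k,l}$, and $f$ has at least a double zero at each support point. By (i), $2r\le k+l+1$, so the index is at most $2n-1$. We have shown:

**(ii)** *The vector (6) is interior to $C_n$ if and only if its index is at least $2n$.*

Now consider measures $\sum_{i=1}^nq_i\delta_{x_i}$ with $q_i>0$ and $x_1<\dots<x_n$. By (ii), their moment vectors form a subset $G$ of the interior of $C_n$.

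The map from these measures to $G$ is one-to-one. Indeed, the difference of two of them has at most $2n$ atoms, at which a member of $V_n$ can take arbitrary values. The Jacobian of the map has columns $c_n(\delta_{x_i})$ and $q_i\,\partial_{x_i}c_n(\delta_{x_i})$, which are independent by (i). Hence $G$ is open and the inverse map is smooth.

The set $G$ is also closed relative to the interior. A limit of points of $G$ has the form (6) with at most $n$ atoms on $[-\infty,+\infty]$, that is, with $r+\mathbf 1_{\alpha>0}+\mathbf 1_{\tilde\alpha>0}\le n$. If this limit is interior, (ii) forces $r=n$ and $\alpha=\tilde\alpha=0$. Since the interior is connected, we obtain:

**(iii)** *Every interior point of $C_n$ is the moment vector of exactly one measure with $n$ atoms, and this measure depends smoothly on the point.*

For $n=1$, this holds by inspection: the atom lies at $\ln(\mu_0/\tilde\mu_0)$ and has weight $\mu_0$.

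We can now derive the bounds. Let $p$ have at least $n$ support points and finite moments below order $n$. Let $p_n$ be the $n$-atom measure with the same $c_n$, and let $x_1,\dots,x_n$ be its atoms. For a smooth function $f$, let $Hf\in V_n$ agree with $f$ and $f'$ at these atoms, and set

$$
E_n=\sigma^n-H\sigma^n\in U_{n,n-1}. \tag{7}
$$

The $n$ double zeros of $E_n$ exhaust the number allowed by (i), and $E_n$ is positive for large $\sigma$. Hence $E_n>0$ away from the atoms. Since $H\sigma^n$ has the same integral under $p$ and $p_n$,

$$
\varepsilon_n\equiv\mu_n(p)-\mu_n(p_n)=\int E_n\,dp\ \ge\ 0 .
$$

Equality confines $p$ to the atoms of $p_n$, and then $p=p_n$. By reversal, the same statements hold for $\tilde\varepsilon_n\equiv\tilde\mu_n(p)-\tilde\mu_n(p_n)$.

For the converse, take arbitrary numbers $\varepsilon_n,\tilde\varepsilon_n>0$. In $\mathbb R^{2n+2}$, the vector

$$
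c_{n+1}(p_n)+\varepsilon_n\mathbf u+\tilde\varepsilon_n\tilde{\mathbf u} \tag{8}
$$

has index $2n+2$. By (ii) and (iii), it is the moment vector of a measure with $n+1$ atoms. This proves our main result.

> *Let the forward and reverse moments below order $n$ be those of a distribution with at least $n$ support points. A pair of finite numbers $(\mu_n,\tilde\mu_n)$ is compatible with them and with eq. (1) if and only if*
>
> $$\mu_n\ge\mu_n(p_n),\qquad\tilde\mu_n\ge\tilde\mu_n(p_n), \tag{9}$$
>
> *where either both inequalities are strict or both are equalities. Equality holds only for the distribution $p_n$.*

The result gives a complete test for any finite list of moments. Start with $p_1=\delta_0$ and check eq. (9). If both inequalities are strict, construct $p_{n+1}$ and continue. If both are equalities, all remaining moments must be those of $p_n$. In every other case the list violates the fluctuation theorem. The proof did not use normalization, so the test also applies to unnormalized measures.

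All of these distributions are physically realizable. Take a system with energy levels $-\ln q_i$, and suddenly shift level $i$ by $x_i$. This quench has work distribution $\sum_iq_i\delta_{x_i}$, and together with the reverse quench it obeys the Crooks theorem.

Consider $n=2$. Since $\langle e^{-\sigma}\rangle=1$, the atoms of $p_2$ lie at some $a>0$ and $-b<0$, and the weight of $a$ is $q=(1-e^{-b})/(1-e^{-a-b})$. Matching the two means gives eq. (5). (The uniqueness of this two-atom distribution was noted in an example in [13].) Its variances are the right-hand sides of eq. (4), which is therefore proved and tight.

When $m=\tilde m$, we have $a=b=h(m)$. Thus eq. (2) requires only equality of the two means, and not the full Evans–Searles symmetry. Eq. (3) is eq. (2) applied to the symmetric distribution $(p+\tilde p)/2$. For $p=p_2$ it is an equality only if $a=b$, so eq. (4) improves it strictly whenever $m\ne\tilde m$.

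To examine large dissipation, write $J=m+\tilde m$ and denote the first bound in eq. (4) by

$$
v_*(m,\tilde m)=(a-m)(b+m)=\frac{(m+b)^2(1-e^{-a})}{e^b-1}.
$$

We have $a>m$ and $b-\tilde m=qe^{-a}(a+b)$. These give

$$
0<b-\tilde m<\frac{a+\tilde m}{e^a-1}<\frac{J}{e^m-1}.
$$

Therefore, if $Je^{-m}\to0$ while $\tilde m$ stays bounded away from zero,

$$
v_*\sim\frac{(m+\tilde m)^2}{e^{\tilde m}-1}. \tag{10}
$$

For $m=\tilde m$ this is $4m^2e^{-m}$, which vanishes in the thermodynamic limit. For fixed $\tilde m$, it grows like $m^2$. It is thus the dissipation of the *reverse* process that determines how small the forward fluctuations can be.

We turn to time-symmetric protocols. If $\mu_k=\tilde\mu_k$ for $k<n$, then $p_n$ and its reversal have the same $c_n$, so they coincide by (iii). Hence the test above, with $\tilde\mu_k=\mu_k$, characterizes the moments allowed by the Evans–Searles theorem.

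For example, $p_3$ has atoms at $0$ and $\pm d$. If $\pm d$ carry total weight $q$, then $m=qd\tanh(d/2)$ and $v+m^2=qd^2$. Eq. (9) becomes

$$
\langle\sigma^3\rangle\ge md^2,\qquad\text{where}\qquad d\coth\frac d2=\frac{v+m^2}{m}. \tag{11}
$$

This is the least third moment for each pair $(m,v)$, whereas the skewness bound of [8] depends on $m$ alone.

The distributions $p_n$ are also extremal for the generating function. Let $L_n=[D(D+1)]^n$, which annihilates $V_n$. At a point $\sigma$ that is not an atom, choose $\kappa$ so that $f-Hf-\kappa E_n$ vanishes there. This function has at least $2n+1$ zeros, so $\kappa\,n!=L_nf(\xi)$ for some $\xi$. For $f=e^{-s\sigma}$, it follows that $f-Hf$ has the sign of $[s(s-1)]^n$. Hence, for real $s\ne0,1$,

$$
[s(s-1)]^n\left(\langle e^{-s\sigma}\rangle_p-\langle e^{-s\sigma}\rangle_{p_n}\right)\ge0. \tag{12}
$$

The symmetric case with $n=2$ is the bound of [9].

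## 3. Bounds on the probability that the entropy decreases

Tightness in this section rests on one observation. Suppose that $c_n(\rho_j)\to c$, where $c$ is a normalized interior point, and fix $0<\eta<1$. For large $j$, the vector $[c-(1-\eta)c_n(\rho_j)]/\eta$ is interior, so it has an $n$-atom representation $\rho_j'$. The distribution

$$
(1-\eta)\rho_j+\eta\rho_j' \tag{13}
$$

has exactly the moments $c$. Its probabilities differ from the masses of $\rho_j$ by at most $\eta+o(1)$. If $\rho_j$ and $c$ are invariant under reversal, so is (13).

Consider first an arbitrary protocol and an arbitrary threshold $t$. Let $n\ge2$, and let $c=c_n(p)$ be interior. Let $\theta$ be the largest number such that $c-\theta c_n(\delta_t)$ lies in the closure of $C_n$. It is finite because $\theta w(t)\le c(w)$.

The remainder $c-\theta c_n(\delta_t)$ is not interior, so it has a representation (6) of index at most $2n-1$. Its measure $\rho$ has $r$ atoms, and by maximality of $\theta$ none of them lies at $t$. As in the proof of (ii), choose a space $U_{k,l}$ of dimension $2r+1$ that is annihilated by $\alpha\mathbf u$ and $\tilde\alpha\tilde{\mathbf u}$. Since $n\ge2$, we may take $k\ge0$.

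Let $f\in U_{k,l}$ equal $1$ at $t$ and at the atoms below $t$, equal $0$ at the atoms above $t$, and have zero derivative at every atom. If there is no atom above $t$, then $f\equiv1$.

Otherwise, $f'$ is a nonzero member of $U_{k-1,l}$ and has at most $2r-1$ zeros. It vanishes at the $r$ atoms. It also vanishes in each of the $r-1$ gaps between neighboring interpolation points where $f$ takes equal values. These are therefore all its zeros, and they are simple. Since $f$ decreases from $t$ to the next atom, every atom is a local minimum.

In both cases $f\ge\mathbf 1_{\sigma\le t}$, and so $\Pr\{\sigma\le t\}\le c(f)=\rho\{\sigma<t\}+\theta$. The same argument with the two sides of $t$ interchanged gives $\Pr\{\sigma\ge t\}\le\rho\{\sigma>t\}+\theta$. The total mass of $\rho$ is $1-\theta$, so

$$
\rho\{\sigma<t\}\le\Pr\{\sigma<t\}\le\Pr\{\sigma\le t\}\le\rho\{\sigma<t\}+\theta. \tag{14}
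$$

Both ends are best possible for either probability. To see this, use in (13) the measures

$$
\rho_j=\rho+\theta\delta_{t\pm1/j}+j^{1-n}\left(\alpha\delta_j+\tilde\alpha e^{-j}\delta_{-j}\right).
$$

For $n=2$ and $t=0$, we have $c=c_2(\delta_0)+m\mathbf u+\tilde m\tilde{\mathbf u}$, so $\theta=1$. Thus, for a general protocol, the two means alone do not restrict the probability of negative entropy production.

The full Evans–Searles symmetry gives more. For $\tilde p=p$, consider

$$
\Pi(p)=\Pr\{\sigma<0\}+\tfrac12\Pr\{\sigma=0\}=\tfrac12\left\langle e^{-\sigma/2}e^{-|\sigma|/2}\right\rangle .
$$

Let $n\ge2$. The atoms of $p_n$ are $\pm x_1,\dots,\pm x_r$, with $0<x_1<\dots<x_r$, together with $0$ if $n$ is odd.

Let $\mathcal E_n$ be the $n$-dimensional space of even functions in $e^{\sigma/2}V_n$. By (i), a nonzero member has at most $2n-1$ real zeros, and hence at most $n-1$ positive zeros. There is a unique $Y\in\mathcal E_n$ such that

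$$
Z(\sigma)=e^{-\sigma/2}-Y(\sigma)
$$

has a double zero at each $x_i$ and, for odd $n$, vanishes at $0$. Indeed, these are $n$ linear conditions, and a solution of the homogeneous conditions would have $2n$ real zeros.

The function $(D^2-\frac14)Z=-(D^2-\frac14)Y$ belongs to $\mathcal E_{n-1}$. It is not identically zero, because $Z'(0)=-\frac12$ and a nonzero solution of $Z''=Z/4$ has no double zero. It therefore has at most $n-2$ positive zeros. For $g=Z/\cosh(\sigma/2)$,

$$
\left[\cosh^2(\sigma/2)\,g'\right]'=\cosh(\sigma/2)\,\left(D^2-\tfrac14\right)Z,
$$

so $g'$ has at most $n-1$ positive zeros.

The points $x_i$ and the gaps between consecutive prescribed zeros of $g$ already supply $n-1$ positive zeros of $g'$. These are therefore all of them, and they are simple. Since $g'(0)=-\frac12$, the first is a local minimum. For even $n$, the first is $x_1$, so all the $x_i$ are minima and $g\ge0$. For odd $n$, the first lies in $(0,x_1)$, so all the $x_i$ are maxima and $g\le0$. In either case $(-1)^nZ\ge0$ on $[0,\infty)$.

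Since $e^{-\sigma/2}Y\in V_n$, we have $2\Pi(p)-2\Pi(p_n)=\langle e^{-\sigma/2}Z(|\sigma|)\rangle_p$, and hence

$$
(-1)^n\left[\Pi(p)-\Pi(p_n)\right]\ge0. \tag{15}
$$

For $n=1$, this is the elementary bound $\Pi\le\frac12$.

Thus, given $\mu_1,\dots,\mu_n$ of a symmetric distribution with more than $n$ support points, $\Pi$ lies between $\Pi(p_n)$ and $\Pi(p_{n+1})$. Neither end can be improved. The distribution $p_{n+1}$ has the given moments, so it attains one end. The other is approached by applying (13) to $p_n$ with two distant atoms added, as prescribed by eq. (8).

In particular, the mean and the variance give

$$
\frac12\left(1-\frac m{h(m)}\right)\le\Pi\le\frac12\left(1-\frac md\right), \tag{16}
$$

with $d$ as in eq. (11). The lower bound is Salazar's [6], and we now see that knowing the variance cannot improve it. The upper bound of [4] involves moments restricted to $\sigma>0$, and reduces to a function of $m$ and $v$ only in the thermodynamic limit. The upper bound in eq. (16) is valid and tight at every $m$ and $v$.

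## 4. Inequalities for the free-energy difference

In an experiment one measures the work, and $\Delta F$ is unknown. Let $P$ be the forward work distribution, and let $\omega_k$ and $\tilde\omega_k$ be the moments of the forward and reverse work. We assume that $P$ has infinitely many support points and that the moments used are finite.

Let $I_n$ be the set of values $\lambda$ for which some pair of work distributions has the given moments up to order $n$ and obeys the Crooks theorem with free-energy difference $\lambda$. With $W$ as the variable of integration, $\lambda\in I_n$ means that

$$
c^{(n)}(\lambda)=\left(\omega_0,\dots,\omega_n;\ e^{-\lambda}\tilde\omega_0,\dots,e^{-\lambda}\tilde\omega_n\right)\in C_{n+1}.
$$

Clearly $I_0=\mathbb R$.

To determine $I_n$, we need a sign property of the function (7). Write $E_n=A+Be^{-\sigma}$, where $A$ is monic of degree $n$ and $\deg B\le n-1$. Let $x$ be one of the atoms. Since $B(x)e^{-x}=-A(x)$, polynomial division gives

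$$
\frac{E_n(\sigma)}{\sigma-x}=A_1(\sigma)+B_1(\sigma)e^{-\sigma}+A(x)\int_0^1e^{-s(\sigma-x)}\,ds,
$$

where $A_1$ is monic of degree $n-1$ and $\deg B_1\le n-2$. The left side has $2n-1$ zeros, so its image under $L_{n-1}$ vanishes at some $\xi$:

$$
0=(n-1)!+(-1)^{n-1}A(x)\int_0^1[s(1-s)]^{n-1}e^{-s(\xi-x)}\,ds .
$$

Therefore

$$
(-1)^nA(x_i)>0\qquad\text{at every atom }x_i. \tag{17}
$$

We proceed by induction. Suppose that $I_{n-1}$ is an open interval on which $c^{(n-1)}(\lambda)$ is interior, as is true for $n=1$. Let $\rho_\lambda=\sum_iq_i\delta_{x_i}$ be the $n$-atom representation of $c^{(n-1)}(\lambda)$, and define

$$
\varepsilon_n(\lambda)=\omega_n-\mu_n(\rho_\lambda),\qquad
\tilde\varepsilon_n(\lambda)=\tilde\omega_n-e^{\lambda}\tilde\mu_n(\rho_\lambda). \tag{18}
$$

Fix $\lambda_0$, and let $E_n$ be the function (7) for the atoms of $\rho_{\lambda_0}$. For every $\lambda\in I_{n-1}$,

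$$
\varepsilon_n(\lambda)=c^{(n)}(\lambda)(E_n)-\int E_n\,d\rho_\lambda .
$$

The integral is nonnegative and vanishes at $\lambda_0$, so its derivative vanishes there. In the first term, only the contribution of $Be^{-\sigma}\in V_n$ depends on $\lambda$, through the factor $e^{-\lambda}$. Hence

$$
\varepsilon_n'(\lambda_0)=-\int Be^{-\sigma}\,d\rho_{\lambda_0}=\sum_iq_iA(x_i).
$$

By eq. (17), $(-1)^n\varepsilon_n$ is strictly increasing. Interchanging the two processes replaces $\lambda$ by $-\lambda$, so $(-1)^n\tilde\varepsilon_n$ is strictly decreasing.

Both functions are positive at the true $\Delta F$, so they cannot vanish at the same point. By eq. (9), $I_n$ is the open subinterval of $I_{n-1}$ on which both are positive, and $c^{(n)}(\lambda)$ is interior there. This completes the induction.

The interval $I_1=(-\tilde\omega_1,\omega_1)$ is bounded, and hence so are all later ones. At an endpoint $\lambda$ of $I_n$, the vector $c^{(n)}(\lambda)$ has the form (6). Dropping its two highest moments shows that $\lambda\in I_{n-1}$. Each endpoint is therefore a zero of one of the functions (18), and we arrive at the following result.

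> *The free-energy differences compatible with the first $n$ forward and reverse work moments are exactly those with*
>
> $$F_n^-<\Delta F<F_n^+. \tag{19}$$
>
> *For even $n$, $F_n^-$ and $F_n^+$ are the unique zeros in $I_{n-1}$ of $\varepsilon_n$ and $\tilde\varepsilon_n$, respectively. For odd $n$, the roles are interchanged. Both bounds improve strictly at every order.*

For $n=1$, this is the second law for the two processes. For $n=2$, note that $J=\omega_1+\tilde\omega_1$, $v$ and $\tilde v$ can all be measured without knowing $\Delta F$. Let $M(J,v)$ be the unique solution $m\in(0,J)$ of $v_*(m,J-m)=v$. Then eq. (19) reads

$$
\omega_1-M(J,v)<\Delta F<-\tilde\omega_1+M(J,\tilde v). \tag{20}
$$

The same data enter the familiar cumulant estimators [18], which do not provide bounds. They also yield bounds on $\Delta F$ through the relative-entropy inequality of Nishiyama and Sason [19]. Since eq. (20) is exact, it is at least as strong as any such bound.

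Explicit estimates follow from the classical remainder of the Padé approximation to the exponential [20],

$$
R_n(\sigma)=\frac{\sigma^{2n}}{(n-1)!}\int_0^1s^{n-1}(1-s)^ne^{-s\sigma}\,ds=A_n(\sigma)+B_n(\sigma)e^{-\sigma}\ \ge0 .
$$

Integration by parts shows that $\deg B_n\le n-1$ and that

$$
A_n(0)=(-1)^n\frac{(2n)!}{2\,n!},\qquad
\frac{A_n(\sigma)}{A_n(0)}=\sum_{i=0}^n\frac{(-\sigma)^i}{i!}\prod_{j=0}^{i-1}\frac{n-j}{2n-1-j}. \tag{21}
$$

For instance, $R_2(\sigma)=\sigma^2-4\sigma+6-(2\sigma+6)e^{-\sigma}$. Averaging $R_2(\sigma-m)$ gives $v+6\ge(6-2J)e^m$. Thus, for $J<3$,

$$
\omega_1-\ln\frac{6+v}{6-2J}\le\Delta F\le-\tilde\omega_1+\ln\frac{6+\tilde v}{6-2J}. \tag{22}
$$

If the measured moments obey the linear-response relation $v=\tilde v=J$, this interval has width $J^2/12+O(J^3)$, compared with $J$ for the second law. No assumption of Gaussian work is needed. Far from equilibrium the gain at second order is modest: for $v$ proportional to $J\to\infty$, eq. (10) gives $F_2^-=-\tilde\omega_1+\ln(J^2/v)+o(1)$.

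Finally, we show that the intervals shrink to a point. Assume that $\langle e^{\gamma|\sigma|}\rangle$ is finite in both processes for some $\gamma>\frac12$, where $\sigma=W-\Delta F$ is the true entropy production. For $\lambda\in I_n$, average $R_n(W-\Delta F)\ge0$ over a distribution compatible with $\lambda$. This gives

$$
\langle A_n\rangle+e^{\Delta F-\lambda}\langle B_ne^{-\sigma}\rangle\ge0,
$$

where the brackets refer to the true process. Equivalently,

$$
\left(e^{\lambda-\Delta F}-1\right)\langle A_n\rangle\ge-\langle R_n\rangle. \tag{23}
$$

Each factor of the product in eq. (21) is at most $n/(2n-1)$ and tends to $\frac12$. Dominated convergence therefore gives $\langle A_n\rangle/A_n(0)\to\langle e^{-\sigma/2}\rangle$. The integral formula for $R_n$, with $e^{-s\sigma}\le1+e^{-\sigma}$, gives

$$
\langle R_n\rangle\le\frac{n!}{(2n)!}\left(\mu_{2n}+\tilde\mu_{2n}\right).
$$

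Both moments are $O\!\left((2n)!\,\gamma^{-2n}\right)$, so $\langle R_n\rangle/|\langle A_n\rangle|\to0$.

Eq. (23) then bounds $\lambda-\Delta F$ on one side. The same argument for the reverse process, which has the same value of $\langle e^{-\sigma/2}\rangle$, bounds it on the other. Altogether,

$$
F_n^+-F_n^-\le\frac{4+o(1)}{\langle e^{-\sigma/2}\rangle}\left[\frac{n!}{(2n)!}\right]^2\left(\mu_{2n}+\tilde\mu_{2n}\right)=O\!\left(\sqrt n\,(2\gamma)^{-2n}\right). \tag{24}
$$

The convergence is thus at least geometric. For Gaussian or bounded work, $\gamma$ can be taken arbitrarily large, and it is faster than any geometric rate.

## 5. Conclusion

We have characterized the moments of the entropy production that the fluctuation theorems allow. Each order contributes one inequality for the forward process and one for the reverse process. A unique distribution with finitely many atoms saturates both, and these inequalities exhaust the restrictions. The Merhav–Kafri bound is the symmetric case at second order.

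The same construction gives optimal bounds on the probability of negative entropy production, and a convergent sequence of optimal bounds on the free-energy difference. All our statements concern exact moments. How sampling errors in the moments propagate to these bounds remains to be studied.

## References

[1] G. E. Crooks, Phys. Rev. E **60**, 2721 (1999).

[2] C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).

[3] D. J. Evans and D. J. Searles, Adv. Phys. **51**, 1529 (2002).

[4] N. Merhav and Y. Kafri, J. Stat. Mech. P12022 (2010); arXiv:1010.2319.

[5] A. M. Timpanaro, G. Guarnieri, J. Goold and G. T. Landi, Phys. Rev. Lett. **123**, 090604 (2019).

[6] D. S. P. Salazar, *Detailed fluctuation theorem bounds apparent violations of the second law*, arXiv:2110.00630.

[7] D. S. P. Salazar, *Bounds for apparent second-law violations in quantum trajectories*, arXiv:2608.10118.

[8] D. S. P. Salazar, *Thermodynamic skewness relation from detailed fluctuation theorem*, arXiv:2208.11206.

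[9] D. S. P. Salazar, *Moment generating function bound from detailed fluctuation theorem*, arXiv:2302.02998.

[10] P. P. Potts and P. Samuelsson, *Thermodynamic uncertainty relations including measurement and feedback*, arXiv:1904.04913.

[11] K. Proesmans and J. M. Horowitz, *Hysteretic thermodynamic uncertainty relation for systems with broken time-reversal symmetry*, arXiv:1902.07008.

[12] G. Francica, *Fluctuation theorems and thermodynamic uncertainty relations*, arXiv:2109.05505.

[13] A. M. Timpanaro, *A family of thermodynamic uncertainty relations valid for general fluctuation theorems*, arXiv:2407.10390.

[14] S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics* (Interscience, 1966).

[15] M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, 1977).

[16] R. G. Gordon, J. Math. Phys. **9**, 655 (1968).

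[17] B. Farih, *Sharp bounds on the mean efficiency of a fluctuating machine*, arXiv:2609.15443.

[18] G. Hummer, J. Chem. Phys. **114**, 7330 (2001).

[19] T. Nishiyama and I. Sason, *On relations between the relative entropy and χ²-divergence, generalizations and applications*, arXiv:2004.11197.

[20] G. A. Baker and P. Graves-Morris, *Padé Approximants*, 2nd ed. (Cambridge University Press, 1996).
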